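\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Four-colourable Minkowski planes with a polygonal unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a centrally symmetric convex polygon, and join two points of the plane when their distance is $1$ in the norm with unit ball $K$. Four colours suffice for this graph if $K$ is a parallelogram or a hexagon. Exoo, Fisher and Ismailescu asked whether every regular polygon with at least eight sides requires five.

We prove that every centrally symmetric convex polygon with at least eight sides, regular or not, requires at least five colours. A polygonal norm therefore has chromatic number four exactly when its unit ball tiles the plane by translations. The proof uses no computer and assumes nothing about the colour classes.
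\end{abstract}

\section{Introduction}

How many colours are needed for the Euclidean plane, if points at distance $1$ may not share a colour? For more than sixty years the answer to this question of Hadwiger and Nelson was known only to lie between $4$ and $7$. The lower bound was raised to $5$ by de Grey \cite{deG}, and recently to $6$ in \cite{OAI}.

Chilakamarri \cite{Chi} took up the same question for other norms. For a convex body $K=-K\subset\R^2$, let $\chi(K)$ be the chromatic number of the graph on $\R^2$ in which $x$ and $y$ are adjacent when $x-y\in\partial K$. He showed that
\[
4\le\chi(K)\le7
\]
for every $K$, and that $\chi(K)=4$ for parallelograms and hexagons. Exoo, Fisher and Ismailescu \cite{EFI} proved that $\chi(K)\ge5$ for the regular polygons with $8$, $10$ and $12$ sides. Their Problem 5.1 is the following.
\begin{quote}\itshape
Is $\chi(K)\ge5$ for every regular $2m$-gon $K$ with $m\ge4$?
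\end{quote}
Wong \cite{Won} has since settled the cases $14\le 2m\le24$ by computer, using graphs with up to $5577$ vertices. In the other direction, Geh\'er \cite{Geh} showed that six colours suffice when $2m\le22$. We know of no earlier lower bound of $5$ for a polygon outside these nine affine types.

We answer the question affirmatively, and without assuming that the polygon is regular.

\begin{theorem}\label{thm:main}
Let $K=-K$ be a convex polygon. If $K$ has four or six sides, then $\chi(K)=4$. If $K$ has eight or more sides, then $\chi(K)\ge5$.
\end{theorem}

The first statement is Chilakamarri's. By the de Bruijn--Erd\H{o}s theorem \cite{dBE}, the second gives a finite $5$-chromatic unit-distance graph for each such polygon, although our proof does not exhibit one.

Theorem \ref{thm:main} cannot be obtained by perturbing a known example. Alon, Buci\'c and Sauermann \cite{ABS} proved that $\chi(K)=4$ for a typical $K$ in the sense of Baire category; see \cite{ABD} for higher dimensions. So each of our polygons is a limit of bodies with chromatic number $4$. The theorem also covers a hexagon with one pair of opposite corners cut off, however small the cuts are.

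Our argument looks at points where several colours meet, and at the unit circles around them. Falconer \cite{Fal} used points where two colours meet to show that measurable colourings of the Euclidean plane need five colours. Points where three colours meet are the main tool for map-type colourings, going back to Woodall \cite{Woo}, and for colourings with an interval of forbidden distances \cite{Vor}. We borrow this outline, but have to do without the regularity available in those settings.

Two observations replace it. First, in a proper $4$-colouring a short segment parallel to a side of $K$ carries at most two colours. This alone is not enough: in Monsky's $3$-colouring \cite{Mon} every line carries at most two colours, yet every disc carries three (see also \cite{HS}). Second, such algebraic behaviour disappears if one ignores finite unions of cosets of proper subgroups of $\R^2$. These sets take over the role of null sets.

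Section \ref{sec:prelim} collects the facts about polygons, subgroups and coverings that we need. Section \ref{sec:proof} proves Theorem \ref{thm:main} through a sequence of lemmas, and Section \ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polygonal norms}

All lengths and distances refer to the norm $\|\cdot\|$ with unit ball $K$, and $B(x,r)$ denotes an open ball.

We first recall the $4$-colouring of a parallelogram or hexagon norm. Such a $K$ tiles the plane by the translations of a lattice $\Lambda$. Colour the tiles $\frac12K+\lambda$, $\lambda\in\frac12\Lambda$, by the four classes of $\lambda$ modulo $\Lambda$. Fix a vector $g$ parallel to no side, and give $x$ the colour of the tile containing $x+tg$ for small $t>0$. Interior points of one tile are at distance less than $1$, and interior points of different tiles of the same colour are at distance more than $1$. So the colouring is proper.

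From now on $K$ has $2m\ge8$ sides. A \emph{direction} always means one of the $m$ directions of these sides. A line \emph{crosses} $\partial K$ at a point if that point is in the relative interior of a side not parallel to the line.

\begin{lemma}\label{lm:triangle}
For every side $E$ there are $u$ in the relative interior of $E$ and $v,w\in\partial K$ with $v-w=u$, such that $v$ and $w$ are not vertices and do not lie in $\pm E$.
\end{lemma}
\begin{proof}
The side $E=[p,q]$ has length less than $2$. Otherwise the midpoint of $[p,-q]$ would lie on $\partial K$, and $K$ would be the parallelogram with vertices $\pm p,\pm q$. Let $e$ be a unit vector parallel to $E$. Then $u\pm e\notin E$ for all $u\in E$ sufficiently close to the midpoint of $E$.

For each such $u$, the intermediate value theorem gives $v\in\partial K$ with $w=v-u\in\partial K$. Let $a$ be the linear functional equal to $1$ on $E$, so that $a(v)-a(w)=1$ and $|a|\le1$ on $K$. This rules out $v\in-E$ and $w\in E$. If $v\in E$, then $w=\pm e$ and $u\pm e=v\in E$. If $w\in-E$, then $v=\pm e$ and $u\mp e=-w\in E$. Both are excluded by the choice of $u$.

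If $v$ were the same vertex for three values of $u$, the three points $w$ would lie on $\partial K$ and on a line parallel to $E$, hence in $\pm E$. The same applies with $v$ and $w$ exchanged. So only finitely many $u$ have to be avoided.
\end{proof}

\begin{lemma}\label{lm:collar}
For every $R>0$ there is $0<\eta<\min(R,\frac12)$ with the following property. If $1-\eta\le\|z\|<1$, then for at least two directions the line through $z$ crosses $\partial K$ at a point of $B(z,R)$.
\end{lemma}
\begin{proof}
Choose a side $E$ whose functional $a$ satisfies $a(z)=\|z\|$. In each of the $m-1\ge3$ directions not parallel to $E$, the line through $z$ reaches $\{a=1\}$ within distance $C\eta$, where $C$ depends only on $K$. It therefore meets $\partial K$ within that distance. For small $\eta$ we have $C\eta<R$, and at most one vertex is within $C\eta$ of $z$. That vertex lies on at most one of the lines. The others cross $\partial K$, because $z$ is an interior point of $K$.
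\end{proof}

\subsection{Negligible sets}

Regard $\R$ and $\R^2$ as abstract groups. We call a subset of either group \emph{negligible} if it is covered by finitely many cosets of proper subgroups. Negligible sets are closed under finite unions, translations and invertible linear maps.

\begin{theorem}[\cite{Neu}]\label{thm:neumann}
If a group is a union of finitely many cosets of subgroups, then one of these subgroups has finite index.
\end{theorem}

\begin{lemma}\label{lm:negl}
\begin{enumerate}
\item[(a)] No ball in $\R^2$ is negligible.
\item[(b)] The image of a non-negligible subset of $\R^2$ under a nonzero linear functional is non-negligible.
\item[(c)] If $S,S'\subset\R$ are non-negligible, then so is $S\times S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $B(x,r)$ is covered by $n$ cosets, of the proper subgroups $H_1,\dots,H_n$. A divisible group has no proper subgroup of finite index, so by Theorem \ref{thm:neumann} some $g$ lies in no $H_k$. Put $d=g/(M\,n!)$ with $M$ a large integer. The points $x,x+d,\dots,x+nd$ lie in the ball, so two of them are in the same coset. Hence $jd\in H_k$ for some $k$ and some $1\le j\le n$. But $g$ is an integer multiple of $jd$, a contradiction.

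(b) The preimage of a coset of a proper subgroup is a coset of a proper subgroup.

(c) Suppose that finitely many cosets of proper subgroups cover $S\times S'$, and let $t\in S'$. A coset of a subgroup not containing $\R\times\{0\}$ meets $\R\times\{t\}$ in a negligible subset of that line. Since $S$ is non-negligible, this line must meet one of the other cosets. Each of those has the form $\R\times(h+H)$ with $H$ a proper subgroup of $\R$. The sets $h+H$ therefore cover $S'$, a contradiction.
\end{proof}

\subsection{Closed coverings of the plane}

We use the planar case of Lebesgue's covering theorem.

\begin{theorem}[{\cite[Chapter IV]{HW}}]\label{thm:lebesgue}
If a square is covered by finitely many closed sets and no point lies in three of them, then one of the sets meets two opposite sides.
\end{theorem}

\begin{lemma}\label{lm:continuum}
If $\R^2$ is covered by finitely many closed sets and no point lies in three of them, then one of the sets contains a connected set of diameter greater than $2$.
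\end{lemma}
\begin{proof}
Take a square $Q$ whose opposite sides are at distance at least $3$. By compactness, no sufficiently small ball centred in $Q$ meets three of the sets. Divide $Q$ into small closed squares and label each by a set containing its centre. For each label, take the connected components of the union of the squares with that label. These components cover $Q$, and if the mesh is fine, no point lies in three of them. By Theorem \ref{thm:lebesgue}, one of them meets two opposite sides.

Let the mesh tend to zero. Along a subsequence these components have the same label and converge in the Hausdorff metric. The limit is connected, meets two opposite sides of $Q$, and lies in the closed set with that label.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Assume for a contradiction that the plane has a proper colouring with the colours $1,2,3,4$. We will build four closed sets which violate Lemma \ref{lm:continuum}.

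\subsection{Colours on short segments}

\begin{lemma}\label{lm:two}
A segment parallel to a side $E$, and at most half as long as $E$, carries at most two colours.
\end{lemma}
\begin{proof}
Suppose that it contains points $x_1,x_2,x_3$, where $x_i$ has colour $i$. Let $u$ be the midpoint of $E$, and choose $v,w\in\partial K$ with $v-w=u$. Since $u+x_i-x_j\in E$ for all $i,j$, each point $x_i\pm u$ is adjacent to $x_1$, $x_2$ and $x_3$, and so has colour $4$.

The point $x_i+v$ is adjacent to $x_i$ and to $x_i+u$, so its colour lies in $\{1,2,3\}\setminus\{i\}$. Hence the three points $x_i+v$ carry at least two of the colours $1,2,3$. So do the three points $x_i+w$, since $x_i+w$ is adjacent to $x_i$ and to $x_i-u$. Thus some $x_i+v$ and some $x_j+w$ have the same colour. Their difference is $u+x_i-x_j\in E$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:three}
If $\rho>0$ is small enough in terms of $K$, then no ball $B(x,\rho)$ has three chords in the same direction which carry the pairs of colours $\{j,k\}$, $\{i,k\}$ and $\{i,j\}$, for distinct $i,j,k$.
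\end{lemma}
\begin{proof}
Suppose that $\ell_1,\ell_2,\ell_3$ are lines parallel to a side $E$, and that $\ell_i\cap B(x,\rho)$ carries both colours of $\{1,2,3\}\setminus\{i\}$. Take $u,v,w$ from Lemma \ref{lm:triangle}, and let $E_v$ and $E_w$ be the sides containing $v$ and $w$. Neither is parallel to $E$. Below, ``near'' means within distance $O(\rho)$, with constants depending only on $K$. Since $u,v,w$ are relative interior points of their sides, for small $\rho$ each of them can be moved by $O(\rho)$ along its side without leaving it.

A point of $\ell_i\pm u$ near $x\pm u$ is adjacent to all of $\ell_i\cap B(x,\rho)$, so it has colour $i$ or $4$.

Let $y$ be near $x+v$. The line through $y-w$ parallel to $E_w$ meets $\ell_i+u$ at a point $z_i$ near $x+u$, and $y-z_i\in E_w$. By Lemma \ref{lm:two}, the points $z_1,z_2,z_3$ cannot have the colours $1,2,3$. So one of them has colour $4$, and $y$ does not. In the same way, using $E_v$ and the lines $\ell_i-u$, no point near $x+w$ has colour $4$.

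For $i=1,2,3$ choose $x_i\in B(x,\rho)$ of colour $i$. The line through $x_i+v$ parallel to $E_v$ meets the line through $x+v$ parallel to $E$ at a point $p_i$ near $x+v$. This point is adjacent to $x_i$, so its colour lies in $\{1,2,3\}\setminus\{i\}$. Likewise there is a point $q_i$ near $x+w$, on the line through $x+w$ parallel to $E$, with colour in $\{1,2,3\}\setminus\{i\}$. Each of the triples $(p_i)$ and $(q_i)$ carries at least two of the colours $1,2,3$. But $p_i-q_j\in E$ for all $i,j$, a contradiction.
\end{proof}

We now fix three constants. Let $\rho$ satisfy Lemma \ref{lm:three}, with $4\rho$ at most half the length of every side. Let $0<R<\rho$ be so small that two lines in different directions which meet $B(x,R)$ always intersect in $B(x,\rho)$. Let $\eta$ be given by Lemma \ref{lm:collar} for this $R$.

An \emph{$x$-line} is a line in one of the $m$ directions which meets $B(x,R)$. Its \emph{palette} is the set of colours that it carries in $B(x,\rho)$. By Lemma \ref{lm:two}, an $x$-line carries at most two colours, even in $B(x,2\rho)$.

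\subsection{Points where colours meet}

Let $F_i$ be the set of points $x$ such that, in every ball around $x$, the points of colour $i$ form a non-negligible set. The sets $F_1,\dots,F_4$ are closed, and they cover the plane by Lemma \ref{lm:negl}(a). A point is \emph{simple}, \emph{double} or \emph{triple} according as it lies in exactly one, exactly two, or at least three of them.

\begin{lemma}\label{lm:grid}
Let $x\in F_j\cap F_k$, let $U$ be a ball around $x$, and let $e,e'$ be different directions. There is a non-negligible set of points $z\in U$ such that the line through $z$ in direction $e$ carries colour $j$ in $U$, and the line through $z$ in direction $e'$ carries colour $k$ in $U$.
\end{lemma}
\begin{proof}
Use linear coordinates $s,s'$ which are constant along $e$ and $e'$ respectively. Take a smaller ball around $x$, and let $S$ and $S'$ be the $s$-values of its points of colour $j$ and the $s'$-values of its points of colour $k$. If the ball is small enough, then $S\times S'\subset U$. This set is non-negligible by Lemma \ref{lm:negl}(b) and (c).
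\end{proof}

A direction is \emph{$\{j,k\}$-active} at $x$ if every ball around $x$ contains a segment in that direction which carries both $j$ and $k$. For a fixed direction this is a closed condition on $x$.

\begin{lemma}\label{lm:active}
At a double point $x\in F_j\cap F_k$, all directions but at most one are $\{j,k\}$-active.
\end{lemma}
\begin{proof}
Let $e\ne e'$, and let $U$ be any ball around $x$ in which the other two colours occupy a negligible set. Some point $z$ from Lemma \ref{lm:grid} has colour $j$ or $k$. So $U$ contains a segment in direction $e'$ or $e$ which carries both colours. Shrinking $U$ shows that one of $e,e'$ is active.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lm:centre}
For every triple point $x$ there is a colour $i$ which belongs to the palette of every $x$-line.
\end{lemma}
\begin{proof}
Say $x\in F_1\cap F_2\cap F_3$. Let $\A_e$ be the family of palettes of the $x$-lines in direction $e$. Its members have one or two elements, and the following properties hold.
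\begin{enumerate}
\item[(P1)] Each of the colours $1,2,3$ lies in some member of each family.
\item[(P2)] Members of families in different directions intersect.
\item[(P3)] No family contains all three pairs from a set of three colours.
\end{enumerate}
Here (P2) follows from the choice of $R$, and (P3) is Lemma \ref{lm:three}.

\medskip\noindent\emph{Step 1: at most one family has two disjoint members.}
Suppose that two families do. By (P2), these four members form two different partitions of $\{1,2,3,4\}$ into pairs. A set of size at most two which meets all four is one of the pairs in the third such partition. By (P1), every other family contains both of these pairs. There are at least two other families, so (P2) fails.

A family without disjoint members contains at least two pairs, by (P1). By (P3), all of its members then contain one common colour. We call such a family a \emph{star}, and this colour its \emph{centre}. There are at least three stars.

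\medskip\noindent\emph{Step 2: two stars have the same centre.}
Consider two stars with different centres $i$ and $i'$. The first contains a pair $\{i,j\}$ with $j\ne i'$. This pair meets every pair of the second, so the pairs of the second are exactly $\{i',i\}$ and $\{i',j\}$. By (P1), $\{i,i',j\}=\{1,2,3\}$.

Consequently, if all the centres were different, there would be exactly three stars, and together they would contain the pairs $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. By (P2), every member of a fourth family would be one of these pairs. That family would be a fourth star, a contradiction.

\medskip\noindent\emph{Step 3: the common centre lies in every palette.}
Let $\A_e$ and $\A_{e'}$ be stars with centre $i$. Suppose that a member of a third family $\A_f$ does not contain $i$. It meets every pair in $\A_e$. So $\A_e$ has exactly two pairs $\{i,j\}$ and $\{i,k\}$, and every member of $\A_f$ not containing $i$ equals $\{j,k\}$. By (P1), $\{i,j,k\}=\{1,2,3\}$. By (P3), we may assume that $\{i,k\}\notin\A_f$. Then every $x$-line in direction $f$ with $k$ in its palette has palette $\{j,k\}$.

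Choose linear coordinates $s,s'$ with origin $x$ which are constant along $e$ and $e'$ respectively. Scale them so that the lines in direction $f$ have the equations $s'=s+t$. Choose $\kappa>0$ so that the parallelogram $|s|,|s'|\le2\kappa$ lies in $B(x,R)$. Let $T$ be the set of $t$ with $|t|<\kappa/4$ for which the line $s'=s+t$ has palette $\{j,k\}$. Since $x\in F_k$, Lemma \ref{lm:negl}(b) shows that $T$ is non-negligible. In particular, the differences of elements of $T$ generate the group $\R$.

For $|s|\le\kappa$ and $t\in T$, the point $(s,s+t)$ has colour $j$ or $k$. The line through it in direction $e$ has $i$ in its palette, so it carries only one of $j$ and $k$ in $B(x,\rho)$. The colour of the point is therefore a function $\sigma(s)$, independent of $t$. For the same reason, two such points on a line in direction $e'$ have the same colour. Comparing $(s,s+t)$ with $(s+t-t',s+t)$ gives
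\begin{equation}\label{eq:period}
\sigma(s)=\sigma(s+t-t')\qquad\text{whenever } t,t'\in T\text{ and }|s|,\ |s+t-t'|\le\kappa .
\end{equation}

Any $s$ with $|s|\le\kappa/2$ is a finite sum of steps $t-t'$, each of absolute value less than $\kappa/2$. The steps can be ordered so that all partial sums lie in $[-\kappa/2,\kappa/2]$. Indeed, while steps of both signs remain, take one directed towards $0$ (either sign, if the partial sum is $0$); after that, the partial sums move monotonically to $s$. By \eqref{eq:period}, $\sigma$ is constant on $[-\kappa/2,\kappa/2]$.

However, there are points of colour $j$ and points of colour $k$ arbitrarily close to $x$. At their $s$-coordinates, $\sigma$ takes the values $j$ and $k$ respectively. This is a contradiction.
\end{proof}

Let $x$ and $i$ be as in Lemma \ref{lm:centre}, and choose distinct $j,k\ne i$ with $x\in F_j\cap F_k$. Taking lines through points of colours $j$ and $k$, we see that
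\begin{equation}\label{eq:lines}
\begin{gathered}
\text{in every direction, there are $x$-lines arbitrarily close to $x$}\\
\text{with palette $\{i,j\}$, and others with palette $\{i,k\}$.}
\end{gathered}
\end{equation}
In particular $i$ is unique. We call it the \emph{centre} of $x$.

\begin{lemma}\label{lm:near}
Let $x$ be a triple point with centre $i$. Then $x\in F_i$. Moreover, let $y\in B(x,R)$.
\begin{enumerate}
\item[(a)] If some direction is $\{a,b\}$-active at $y$, then $i\in\{a,b\}$.
\item[(b)] If $y$ is a double point, then $y\in F_i$.
\item[(c)] If $y$ is a triple point, then its centre is $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lm:grid} with $j,k$ as above and any ball $U\subset B(x,R)$ around $x$. Each point $z$ that it provides lies on $x$-lines with palettes $\{i,j\}$ and $\{i,k\}$, so it has colour $i$. Hence $x\in F_i$.

An $x$-line carries at most two colours in $B(x,2\rho)$, and one of them is $i$. This gives (a), and (b) follows by Lemma \ref{lm:active}. For (c), let $i'$ be the centre of $y$. By \eqref{eq:lines} applied at $y$, there are $x$-lines which carry $\{i',j'\}$ and $\{i',k'\}$ in $B(y,\rho)\subset B(x,2\rho)$, with $j'\ne k'$. Both pairs contain $i$, so $i=i'$.
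\end{proof}

\subsection{Barriers}

We next show that points of each kind are surrounded by a barrier. Write
\[
N(x)=\{y:\ 1-\eta<\|y-x\|<1\}.
\]
A connected set which contains $x$ and misses either $N(x)$ or $x+\partial K$ has diameter at most $2$.

\begin{lemma}\label{lm:barrier}
\begin{enumerate}
\item[(a)] If $x\in F_i$ is a simple point, then $F_i$ misses $x+\partial K$.
\item[(b)] If $x$ is a triple point with centre $i$, then $F_i$ misses $N(x)$.
\item[(c)] If all directions are $\{j,k\}$-active at $x$, then $N(x)$ contains no double point of $F_j\cap F_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In some ball $B(x,\delta)$, the colours other than $i$ occupy a negligible set. Suppose that $y\in F_i$ and $\|y-x\|=1$. Translate the points of colour $i$ in $B(y,\delta)$ by $x-y$. The result is a non-negligible subset of $B(x,\delta)$, so it contains a point of colour $i$. This gives a monochromatic edge.

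(b) Since $N(x)$ is open, it suffices to show that no $y\in N(x)$ has colour $i$. By Lemma \ref{lm:collar}, the line through $x$ in some direction crosses a side $y+E$ of $y+K$ inside $B(x,R)$. By \eqref{eq:lines}, there are lines in this direction with palettes $\{i,j\}$ and $\{i,k\}$ which cross $y+E$ at points $z,z'\in B(x,R)$. The line containing $y+E$ is an $x$-line, so its palette contains $i$ and cannot contain both $j$ and $k$. Hence $z$ or $z'$ has colour $i$. Both are adjacent to $y$.

(c) Suppose that $y\in N(x)$ is such a double point. By Lemmas \ref{lm:collar} and \ref{lm:active}, there is a direction $f$ which is $\{j,k\}$-active at $y$, and in which the line through $y$ crosses a side $x+E$ of $x+K$ at a point $z_0\in B(y,R)$.

Choose a $y$-line $\ell$ in direction $f$ with palette $\{j,k\}$, very close to $y$. Choose points $x_j,x_k$ of colours $j,k$ on a line parallel to $E$, very close to $x$. Since $z_0$ is in the relative interior of $x+E$, the line $\ell$ meets the segment $(x_j+E)\cap(x_k+E)$ at a point close to $z_0$. That point has colour $j$ or $k$ and is adjacent to both $x_j$ and $x_k$, a contradiction.
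\end{proof}

Part (c) does not apply at a double point with an inactive direction. There the colouring looks like a family of stripes, and we follow the stripes until they end.

\begin{lemma}\label{lm:double}
Every connected set of double points has diameter at most $2$.
\end{lemma}
\begin{proof}
Let $C$ be such a set. The sets $C\cap F_j\cap F_k$, $j<k$, are disjoint and relatively closed, so we may assume that $C\subset F_1\cap F_2$. In this proof, active means $\{1,2\}$-active. Take $x\in C$. If all directions are active at $x$, we are done by Lemma \ref{lm:barrier}(c).

Otherwise, let $e$ be a unit vector in the inactive direction. Let $O$ be the set of double points of $F_1\cap F_2$ at which this direction is inactive. For each $y\in O$ there is $\delta>0$ such that
\begin{equation}\label{eq:stripes}
\begin{gathered}
\text{in $B(y,2\delta)$, the colours $3$ and $4$ occupy a negligible set,}\\
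\text{and no segment parallel to $e$ carries both $1$ and $2$.}
\end{gathered}
\end{equation}
For fixed $|s|<\delta$, the points $z$ and $z+se$ then have the same colour for all $z\in B(y,\delta)$ outside a negligible set. It follows that $y+se\in O$. Thus $O$ meets the segment $[x,x+e]$ in a relatively open set.

Suppose that $[x,x+e]\subset O$. By compactness, one $\delta$ satisfies \eqref{eq:stripes} for all $y$ on the segment. Take an integer $n>1/\delta$. For all $z\in B(x,\delta)$ outside a negligible set, the points
\[
z,\quad z+\tfrac1n e,\quad z+\tfrac2n e,\quad\dots,\quad z+e
\]
have the same colour. This is impossible, by Lemma \ref{lm:negl}(a) and because $\|e\|=1$.

So the segment has a first point $x^*\ne x$ outside $O$. It is a limit of points of $O$. Hence $x^*\in F_1\cap F_2$, and by Lemma \ref{lm:active} every direction other than that of $e$ is active at $x^*$. The set $C^*=C\cup[x,x^*]$ is connected and lies in $F_1\cap F_2$.

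If $x^*$ is a double point, then the direction of $e$ is also active at $x^*$, since $x^*\notin O$. In this case $C^*$ consists of double points and misses $N(x^*)$ by Lemma \ref{lm:barrier}(c). If $x^*$ is a triple point, then its centre is $1$ or $2$ by Lemma \ref{lm:near}(a), and $C^*$ misses $N(x^*)$ by Lemma \ref{lm:barrier}(b). In both cases $C^*$ has diameter at most $2$.
\end{proof}

\subsection{Removing the triple points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to derive a contradiction from the $4$-colouring fixed above. Let $T_i$ be the set of triple points with centre $i$. The set of all triple points is closed. By Lemma \ref{lm:near}, each $T_i$ is a closed subset of $F_i$, and different sets $T_i$ are at distance at least $R$. Put $r=\eta/4$ and
\[
U_i=\{y:\dist(y,T_i)\le r\},\qquad V=\bigcup_i\,\{y:\dist(y,T_i)<r\},\qquad G_i=U_i\cup(F_i\setminus V),
\]
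where the distance to an empty set is infinite. The sets $U_i$ are pairwise disjoint, and the sets $G_i$ are closed and cover the plane.

No point lies in three of the $G_i$. A point of $V$ lies in only one. A point outside $V$ is not triple and lies in at most one $U_i$. To lie in three of the sets, it would have to be a double point in $U_i\setminus F_i$ for some $i$, and Lemma \ref{lm:near}(b) excludes this.

By Lemma \ref{lm:continuum}, some $G_i$ contains a connected set $C$ of diameter greater than $2$.

Suppose that $C$ meets $U_i$, so that it comes within distance $r$ of some $x\in T_i$. Since $C$ is connected and not contained in $x+K$, it has a point at distance exactly $1-\eta/2$ from $x$. Every point of $G_i$ is within distance $r=\eta/4$ of $F_i$. So $F_i$ meets $N(x)$, contrary to Lemma \ref{lm:barrier}(b).

Therefore $C\subset F_i\setminus V$, and $C$ contains no triple point. By Lemma \ref{lm:barrier}(a), it contains no simple point either. So $C$ consists of double points, contrary to Lemma \ref{lm:double}.
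\end{proof}

\begin{remark}\rm
Lemma \ref{lm:centre} is false for hexagons. At a vertex of the hexagonal colouring in Section \ref{sec:prelim}, the three directions give three stars with three different centres. A fourth direction, however short its sides, rules this out in Step 2.
\end{remark}

\section{Open problems}\label{sec:open}

The following questions are not answered by our method.

\begin{enumerate}
\item For a polygon with at least eight sides we now have $\chi(K)\in\{5,6,7\}$. Which value does the regular octagon have? By \cite{Geh} it is $5$ or $6$.

\item How large is the smallest $5$-chromatic unit-distance graph for a given polygon? Must its size tend to infinity as an octagon degenerates to a hexagon?

\item For ordinary colourings, Theorem \ref{thm:main} does not extend to all convex bodies, by \cite{ABS}. If the colour classes are required to be measurable, are parallelograms and hexagons the only bodies for which four colours suffice?

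\item Does every polygonal norm with at least eight sides admit a finite unit-distance graph with independence ratio less than $1/4$?
\end{enumerate}

\end{document}
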